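\documentclass[conference,final]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PT}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\FPC}{\mathsf{FPC}}
\newcommand{\CPT}{\mathsf{CPT}}
\newcommand{\CFI}{\mathsf{CFI}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\feas}{\mathsf{feas}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oA}{A^{\le}}
\newcommand{\stroA}{A^{<}}

\title{Group Order Logic and Abelian Colors:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

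\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dahan's theorem that fixed-point logic with the group order operator ($\FP+\ord$) canonizes structures with abelian colors, and is strictly more expressive than rank logic.
The canonical copy is built by one greedy pass over an ordered list of constraints.
Whether a set of constraints can be satisfied is decided by a linear system with coefficients $0$ and $\pm1$, which is written down without any computation in the groups.
No representation of labeling cosets is needed, and relations of all arities are treated at once.
The operator $\ord$ is used in a single lemma, which also yields the rank operator.
\end{abstract}

\section{Introduction}

Whether some logic captures polynomial time ($\PT$) on all finite structures is a question going back to Chandra and Harel~\cite{CH} and Gurevich~\cite{Gurevich}.
Fixed-point logic with counting ($\FPC$) does not~\cite{CFI}.
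Neither does its extension $\FP+\rk$ by a matrix rank operator~\cite{DGHL,GP}, as Lichter proved using $\CFI$-structures over the rings $\Z_{2^q}$~\cite{Lichter}.

Dahan~\cite{Dahan} introduced an operator $\ord$, which returns the order of a permutation group given by definable generators, and proved that $\FP+\rk<\FP+\ord$.
The heart of that result is that $\FP+\ord$ canonizes \emph{structures with abelian colors}: structures split into an ordered list of color classes, each of which comes with an enumerated transitive abelian group.
Strictness then follows from Lichter's lower bound.

These structures had earlier been canonized in Choiceless Polynomial Time ($\CPT$) by Pakusa~\cite{Pakusa}, extending joint work with Abu Zaid, Gr\"adel and Grohe~\cite{AGGP}.
These proofs and Dahan's follow the scheme of Babai and Luks~\cite{BL}: they maintain a coset of labelings, and shrink it until all its members give the same copy of the structure.
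Most of the effort goes into representing this coset without choosing one of its members.
In~\cite{AGGP,Pakusa}, the groups are decomposed into cyclic factors, and cosets are translated into so-called cyclic linear equation systems.
In~\cite{Dahan}, labelings are embedded into an auxiliary permutation group, and cosets become fibers of definable morphisms.
This takes a calculus of such morphisms, one morphism for the initial coset, and another, built from a quotient group, for each pair of colors.
It also takes a reduction from structures to graphs, and a separate argument for edges inside a color class.
The sequel~\cite{Dahan26} concerns the automorphism groups of these structures rather than their canonization.

In this article, we prove the same theorem without any of these constructions.
A labeling is determined by picking one element of each color, and each decision of the canonization procedure requires some tuple of picked elements to lie in a given set.
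To test whether the decisions are consistent, we write the evident linear equations on the indicator variables ``this tuple is picked'', and we drop the condition that they be $0$ or $1$.
Any solution then gives a weighted average in each color class.
The given sets are cosets, hence closed under weighted averages, so picking these averages respects every decision.
The group law is needed for this argument, but the formulae never compute with it.

The ingredients have known sources.
The local labelings and the idea of fixing the copy block by block come from~\cite{AGGP,Pakusa,Dahan}.
Section~\ref{sec:rank} is Dahan's argument for ranks and ring equations, which we prove again for completeness.
Our linear system is a modular form of the \emph{affine integer relaxation} from constraint satisfaction~\cite{BGur,BBKO}, which is known to be exact for cosets of abelian groups (see~\cite{BBKO} and~\cite[Section~6]{LP}).
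Related systems were applied to isomorphism testing by Berkholz and Grohe~\cite{BG}, and by \'O~Conghaile~\cite{OC}, who used them to distinguish Lichter's structures.
Our contribution is to observe that this relaxation can replace the representation of labeling cosets altogether.

Section~\ref{sec:ord} recalls the logic.
Section~\ref{sec:rank} defines ranks and solvability in $\FP+\ord$.
Section~\ref{sec:sep} proves the canonization theorem and deduces the separation.
As in~\cite{Dahan}, this last deduction quotes Lichter's results.
Everything before it uses only standard facts about $\FPC$.

\section{The logic $\FP+\ord$}\label{sec:ord}

\subsection{Preliminaries}

Structures are finite, non-empty and relational.
Throughout, $\mathfrak A$ is a structure with domain $A$, and $n:=|A|$.
We write $[k]:=\{1,\dots,k\}$ and $\Z_d:=\Z/d\Z$.

We refer to~\cite{Otto} for $\FPC$, and use inflationary fixed points.
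Domain variables range over $A$, and numerical variables over $\oA:=\{0,\dots,n\}$.
A relation may have positions of both sorts, and $A^{\vec x}$ is the set of values of a tuple of variables $\vec x$.
Numerical tuples encode integers in base $n+1$.
By the Immerman--Vardi theorem~\cite{Immerman,Vardi}, every polynomial-time operation on numerical tuples and relations is $\FPC$-definable.
Given a definable total pre-order, $\FPC$ also defines the position and the size of each of its classes.

Let $\stroA:=\{0,\dots,n-1\}$.
A \emph{labeling} is a bijection $\sigma:A\to\stroA$.
For a relation $R$, the numerical relation $R^\sigma$ is obtained by applying $\sigma$ at the domain positions of $R$.
A logic \emph{canonizes} a class of structures if it has formulae $\varphi_R$, one for each relation symbol, such that every $\mathfrak A$ in the class has a labeling $\sigma$ with $\varphi_R(\mathfrak A)=R^\sigma$ for all $R$.
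The labeling itself need not be definable.
Since formulae are isomorphism-invariant, isomorphic structures receive the same copy.

\subsection{The operators}

\begin{definition}[\cite{Dahan}]
Let $\varphi(\vec p,\vec s,\vec t)$ be a formula with $A^{\vec s}=A^{\vec t}$.
Let $G$ be the group generated by those permutations of $A^{\vec s}$ whose graph is $\varphi(\mathfrak A,\vec a)$ for some $\vec a\in A^{\vec p}$.
Then $(\ord_{\vec p.\vec s.\vec t}\,\varphi)$ is the numerical relation holding the binary expansion of $|G|$.
\end{definition}

A formula $\varphi(\vec x,\vec y,\vec\mu)$ \emph{defines the matrix} $M$ if, for each row $\vec a\in A^{\vec x}$ and column $\vec b\in A^{\vec y}$, it holds for exactly one value of $\vec\mu$, which encodes $M_{\vec a,\vec b}$.
Vectors are defined likewise.
The operator $\rk$ takes such a formula and a numerical tuple encoding a prime $p$, and returns the rank of $M$ over $\Z_p$.
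This is the uniform version of the operator, in which $p$ may depend on $\mathfrak A$.

The logics $\FP+\ord$ and $\FP+\rk$ add the respective operator to the formation rules of $\FPC$.
All formulae below may have further free variables, including relation variables, as parameters.

\section{Defining ranks and solvability}\label{sec:rank}

For an integer matrix $M$ with row set $I$, let $\im_d(M)$ be the subgroup of $\Z_d^I$ generated by its columns.

\begin{lemma}\label{lem:span}
Let a matrix $M$ and a vector $w$ with the same rows be definable in $\FP+\ord$, and let $d\ge1$ be given by a tuple $\vec\delta$ of numerical variables.
Then $\FP+\ord$ defines
\begin{enumerate}[(i)]
\item the number $|\im_d(M)|$, in binary;
\item whether $Mz=w$ has a solution over $\Z_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in\Z_d^I$ act on $I\times A^{\vec\delta}$ by
\[
(i,\nu)\mapsto
\begin{cases}
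(i,\,(\nu+v_i)\bmod d)&\text{if }\nu<d,\\
(i,\nu)&\text{otherwise.}
\end{cases}
\]
This embeds $\Z_d^I$ into $\Sym(I\times A^{\vec\delta})$.
When $v$ is the column of $M$ indexed by $\vec y$, the display defines the graph of the permutation by a formula with parameter $\vec y$.
Applying $\ord$ to this formula, binding $\vec y$, gives~(i).

For~(ii), let $M'$ have as column $(\vec y,\epsilon)$ the column $\vec y$ of $M$ if $\epsilon=0$, and $w$ otherwise.
The system is solvable iff $w\in\im_d(M)$, that is, iff $|\im_d(M')|=|\im_d(M)|$.
\end{proof}

\begin{theorem}\label{thm:rank}
$\FP+\rk\le\FP+\ord$.
\end{theorem}
\begin{proof}
The rank of $M$ over $\Z_p$ is $\log_p|\im_p(M)|$.
$\FPC$ computes this logarithm, and detects arguments that are not a matrix and a prime.
So Lemma~\ref{lem:span} lets us eliminate the occurrences of $\rk$ from a formula, innermost first.
\end{proof}

\section{Separation from rank logic}\label{sec:sep}

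We first reduce canonization to a consistency test, then express this test by linear equations, and finally apply the result to Lichter's structures.

\subsection{Canonizing by a greedy pass}

\begin{definition}[\cite{Pakusa,Dahan}]
A \emph{structure with abelian colors} is a structure $\mathfrak A$ having, among its relations,
\begin{itemize}
\item a total pre-order $\preceq$ on $A$, whose classes $A_0\prec\dots\prec A_{m-1}$ are the \emph{color classes};
\item a relation $\Phi\subseteq(\oA)^2\times A^2$ such that, for $i<m$ and $j<|A_i|$, the set $\Phi(i,j,\cdot,\cdot)$ is the graph of a permutation $\gamma^i_j$ of $A_i$, and $\Gamma_i:=\{\gamma^i_j\mid j<|A_i|\}$ is an abelian group acting transitively on $A_i$.
\end{itemize}
The other relations of $\mathfrak A$ are arbitrary.
\end{definition}

\begin{theorem}\label{thm:canon}
Over every signature, $\FP+\ord$ canonizes structures with abelian colors.
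\end{theorem}

\begin{corollary}\label{cor:sep}
$\FP+\rk<\FP+\ord$.
\end{corollary}

Fix a structure $\mathfrak A$ with abelian colors.
To lighten notation, we merge its relations, including $\preceq$ and $\Phi$, into a single relation
\[W\subseteq A^k\times(\oA)^{s},\]
where $k$ and $s$ depend only on the signature.
To do so, bring the relations to a common format by permuting positions and adding dummy ones, append to each its own tag of $0$s and $1$s, and take the union.
Each $R^\sigma$ is recovered from $W^\sigma$ by selecting a tag and projecting.
It thus suffices to define $W^\sigma$ for some labeling $\sigma$.

Let $a\in A_i$.
By transitivity, $j\mapsto\gamma^i_j(a)$ maps $\{0,\dots,|A_i|-1\}$ onto $A_i$, so it is a bijection.
We can therefore number the elements of $A_i$ by
\begin{equation}\label{eq:lambda}
\lambda_a\bigl(\gamma^i_j(a)\bigr):=|A_0|+\dots+|A_{i-1}|+j.
\end{equation}
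A \emph{transversal} is a set $T\subseteq A$ with exactly one element of each color.
It yields the labeling $\sigma_T:=\bigcup_{a\in T}\lambda_a$.

A \emph{box} is a product $B=A_{i_1}\times\dots\times A_{i_k}$, where colors may repeat.
Let $W_B:=\{(\vec b,\vec\nu)\in W\mid\vec b\in B\}$.
The \emph{view} from a tuple $\vec a\in B$ is the numerical relation
\[
V(\vec a):=\{(\lambda_{a_1}(b_1),\dots,\lambda_{a_k}(b_k),\vec\nu)\mid(\vec b,\vec\nu)\in W_B\}.
\]
The boxes partition $A^k$, and for a transversal $T$ each box contains exactly one tuple of $T^k$.
Hence
\begin{equation}\label{eq:views}
W^{\sigma_T}=\bigcup_{\vec a\in T^k}V(\vec a).
\end{equation}

Compare tuples of $A^k$ first by their sequences of colors and then by their views, both lexicographically.
This is a total pre-order, with strict part $\sqsubset$ and equivalence $\sim$.
We call its classes $C_1\sqsubset\dots\sqsubset C_r$ the \emph{cells}.
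So a cell consists of all the tuples of one box that have one given view.
By~\eqref{eq:lambda}, the relation $\lambda_a(b)=\mu$ is $\FPC$-definable from $\preceq$ and $\Phi$.
Hence so are $\vec\mu\in V(\vec a)$, $\sqsubset$ and $\sim$.

A transversal $T$ \emph{meets} a cell $C$ if $T^k\cap C\neq\emptyset$.
A union of cells $X$ is \emph{feasible} if some transversal meets every cell in $X$.
Algorithm~\ref{alg} keeps each cell that it can.

\begin{algorithm}
\DontPrintSemicolon
$X\gets\emptyset$\;
\For{$h=1,\dots,r$}{
  \lIf{$X\cup C_h$ is feasible}{$X\gets X\cup C_h$}
}
\Return{$\bigcup_{\vec a\in X}V(\vec a)$}\;
\vspace{0.5em}
\caption{Greedy canonization}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg} returns $W^{\sigma_T}$ for some transversal $T$.
\end{lemma}
\begin{proof}
The set $X$ stays feasible, so some transversal $T$ meets all the cells that were kept.
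Conversely, if $T$ meets $C_h$, then $T$ witnesses that the test at step $h$ succeeded.
The cells kept are thus exactly those met by $T$.
As $V$ is constant on each cell, the output is the right-hand side of~\eqref{eq:views}.
\end{proof}

\subsection{Transversals as weighted averages}

It remains to define feasibility.
Take an unknown $z_{\vec a}$ for each $\vec a\in A^k$, and for $b\in A$ write $z_b$ for $z_{(b,\dots,b)}$.
Given a union of cells $X$, the system $L(X)$ contains, for each cell $C\subseteq X$ with box $A_{i_1}\times\dots\times A_{i_k}$, the equations
\begin{align}
\sum_{\vec a\in C}z_{\vec a}&=1,\label{eq:one}\\
\sum_{\vec a\in C,\ a_l=b}z_{\vec a}&=z_b\qquad(l\in[k],\ b\in A_{i_l}).\label{eq:marg}
\end{align}

\begin{lemma}\label{lem:affine}
$X$ is feasible iff $L(X)$ has a solution over $\Z_d$ for every $d\in[n]$.
\end{lemma}
\begin{proof}
Suppose that $T$ meets every cell in $X$.
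Set $z_{\vec a}:=1$ if $\vec a\in T^k$, and $z_{\vec a}:=0$ otherwise.
Each cell $C\subseteq X$ contains exactly one tuple $\vec t$ of $T^k$, which gives~\eqref{eq:one}.
Both sides of~\eqref{eq:marg} are $1$ if $b=t_l$, and $0$ otherwise.

For the converse, choose an origin $o_i$ in each $A_i$.
These choices serve only in this proof, as $L(X)$ does not depend on them.
Identify $\Gamma_i$ with $A_i$ through the bijection $\gamma\mapsto\gamma(o_i)$.
Then $A_i$ is an abelian group, written additively, on which $\Gamma_i$ acts by translations.
Each box $B$ is a product of such groups.

\emph{Every cell is a coset in its box.}
Indeed, \eqref{eq:lambda} gives $\lambda_a(b)=\lambda_{o_i}(b-a)$ for $a,b\in A_i$.
So for $\vec a\in B$, the view $V(\vec a)$ is the image of the translate
\[W_B-\vec a:=\{(\vec b-\vec a,\vec\nu)\mid(\vec b,\vec\nu)\in W_B\}\]
under an injection that depends only on $B$.
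Two tuples of $B$ therefore have the same view iff their difference lies in the subgroup $H_B:=\{\vec g\in B\mid W_B-\vec g=W_B\}$.

Now let $N:=\mathrm{lcm}(1,\dots,n)$, a product of pairwise coprime prime powers that are at most $n$.
By the Chinese remainder theorem, $L(X)$ has a solution $z$ over $\Z_N$.
Since $|A_i|$ divides $N$, each $A_i$ is a $\Z_N$-module, and we can set
\[t_i:=\sum_{b\in A_i}z_b\cdot b\ \in A_i.\]
Let $C\subseteq X$ be a cell with box $B=A_{i_1}\times\dots\times A_{i_k}$, and let $\vec u\in C$.
Using~\eqref{eq:marg} in each coordinate, and then~\eqref{eq:one}, we get
\begin{align*}
(t_{i_1},\dots,t_{i_k})&=\sum_{\vec a\in C}z_{\vec a}\cdot\vec a\\
&=\vec u+\sum_{\vec a\in C}z_{\vec a}\cdot(\vec a-\vec u)\ \in\ \vec u+H_B=C.
\end{align*}
So the transversal $\{t_0,\dots,t_{m-1}\}$ meets every cell in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
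We express Algorithm~\ref{alg} in $\FP+\ord$.
Index the equations of $L(X)$ by triples $(\vec u,l,b)$, with $\vec u\in A^k$, $l$ a number and $b\in A$.
For $\vec u\in X$, this row is equation~\eqref{eq:one} for the cell of $\vec u$ if $l=0$, and equation~\eqref{eq:marg} for that cell if $l\in[k]$ and $b$ has the color of $u_l$.
All other rows read $0=0$, and repeated equations do no harm.
Move $z_b$ to the left-hand side and write $-1$ as $d-1$.
The resulting matrix and vector are $\FPC$-definable from $X$, $\sim$, $\preceq$ and $d$.
By Lemmas~\ref{lem:span} and~\ref{lem:affine}, quantifying over $d\in[n]$ gives a formula $\feas(X)$ which expresses feasibility.

Let $Z$ be the inflationary fixed point, in the variables $(\vec x,\epsilon)$, of
\begin{multline*}
\forall\vec y\,\bigl(Z(\vec y,0)\leftrightarrow\vec y\sqsubset\vec x\bigr)\ \land\ \Bigl[\epsilon=0\ \lor{}\\
\bigl(\epsilon=1\land\feas(\{\vec y\mid Z(\vec y,1)\lor\vec y\sim\vec x\})\bigr)\Bigr].
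\end{multline*}
By induction on $h\le r$, after $h$ stages $Z(\cdot,0)$ is $C_1\cup\dots\cup C_h$, and $Z(\cdot,1)$ is the value of $X$ after $h$ steps of the algorithm.
Indeed, the first conjunct then holds exactly for $\vec x\in C_{h+1}$, or for no $\vec x$ if $h=r$.
By Lemma~\ref{lem:greedy}, the formula $\exists\vec x\,(Z(\vec x,1)\land\vec\mu\in V(\vec x))$ defines $W^{\sigma_T}$ for some transversal $T$.
\end{proof}

By the Immerman--Vardi theorem, it follows that $\FP+\ord$ defines every polynomial-time query on structures with abelian colors.
(The free variables of a query can be included in $W$ as one more relation, containing a single tuple.)

\subsection{Coloring Lichter's structures}

We use Lichter's results in the following form.

\begin{theorem}[{\cite{Lichter}; see also~\cite[Sections~2--3]{DGL}}]\label{thm:lichter}
There are a class $\mathcal K$ of structures over a fixed signature and a polynomial-time property $\mathcal P$ of its members such that:
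\begin{enumerate}[(a)]
\item no sentence of $\FP+\rk$ defines $\mathcal P$ on $\mathcal K$;
\item $\Aut(\mathfrak A)$ is abelian for every $\mathfrak A\in\mathcal K$;
\item one $\FPC$ formula defines, on every $\mathfrak A\in\mathcal K$, a total pre-order on $A^2$ whose classes are the orbits of $\Aut(\mathfrak A)$ on pairs.
\end{enumerate}
\end{theorem}

Here $\mathcal K$ consists of $\CFI$-structures over the rings $\Z_{2^q}$ on highly connected ordered base graphs, and $\mathcal P$ says that the twists sum to zero.
Item~(c) holds because the orbits on pairs are types of counting logic with a fixed number of variables, and $\FPC$ orders such types~\cite{Otto}.

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
We define abelian colors on $\mathfrak A\in\mathcal K$ in $\FPC$.
Let $G:=\Aut(\mathfrak A)$.
Restricting the pre-order of~(c) to the pairs $(a,a)$ orders the orbits $A_i$ of $G$ on $A$, and we take these as color classes.
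The group $\Gamma_i$ induced by $G$ on $A_i$ is transitive and abelian.
Every pair in $A_i^2$ has the form $(a,ga)$ with $g\in G$, and its orbit
\[\{(fa,fga)\mid f\in G\}=\{(fa,gfa)\mid f\in G\}\]
is the graph of $g$ on $A_i$.
So the orbits within $A_i^2$ are exactly the graphs of the elements of $\Gamma_i$.
Each has size $|A_i|$, so there are $|A_i|$ of them.
Let $\Phi(i,j,\cdot,\cdot)$ be the $j$-th one in the order given by~(c).

Substituting these definitions into the formulae of Theorem~\ref{thm:canon} canonizes $\mathcal K$, so $\FP+\ord$ defines $\mathcal P$ on $\mathcal K$.
By~(a), the inclusion of Theorem~\ref{thm:rank} is strict.
\end{proof}

\section{Conclusion}

We have derived Dahan's theorem from three facts: $\ord$ measures the column span of a matrix modulo $d$; a maximal feasible set of cells determines a copy of the structure; and cells are closed under weighted averages.

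The canonization uses $\ord$ only to decide the solvability of linear systems over $\Z_d$ with $d\le n$.
It can therefore be carried out as well in $\FPC$ extended by a solvability quantifier over finite rings, or by the permutation group membership quantifier, both from~\cite{DGHKP}.
Commutativity enters it only in the converse direction of Lemma~\ref{lem:affine}.
To treat enumerated regular groups that are not abelian, one would thus only need another definition of feasibility.

\end{document}
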